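\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Screening with a Biased Intermediary:\\ A Correction and an Elementary Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kyriazis and Lou (2026) characterize a monopolist's best finite menu when the buyer is informed by an intermediary who is biased toward quality. We show that their characterization is false as stated, even with a uniform prior and quadratic cost. For that environment we prove a corrected version by elementary arguments. Their menu is optimal for some biases; for the others, the seller does better with a premium item aimed at a narrower group of buyers. The number of items still rises as the bias falls. In the general model it grows without bound as the bias vanishes, under a nondegeneracy condition, but it need not be monotone in the bias.
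\end{abstract}

\section{Introduction}

An adviser who favors quality would like a buyer to upgrade slightly before the upgrade is worth its price. He can persuade the buyer to do so by pooling marginal types with higher ones, provided the pool is wide enough. Hence the adviser's bias limits how finely a seller can profitably divide her market.

Kyriazis and Lou (2026), henceforth KL, study this force in a screening model. Their main theorem consists of their Propositions 5 and 6. It says that, for a low bias $b$, each item of the optimal finite menu is sold to an interval of types whose mean lies exactly $b$ above its lower end. It also gives the number of items, and says that this number rises as $b$ falls.

That theorem cannot be proved at full strength, because it is false. Example 1 refutes it in KL's own Uniform-Quadratic environment and can be checked by hand. This paper therefore proves a corrected theorem. The correction is complete in the Uniform-Quadratic environment, but we do not characterize the optimum for every prior and cost.

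The method has two parts. First, under KL's general assumptions, a single deviation by the intermediary bounds profit by an explicit function of finitely many cutoffs. Second, with a uniform prior, completing a square turns the maximization of this function into a problem of spacing points on a line. With quadratic cost, the solution has
\[
N_b=\left\lceil \frac14\left(\frac1b+1-\sqrt3\right)\right\rceil
\]
items, and every pool except possibly the highest has the width that KL predict. We also show what survives of their comparative statics in general.

\subsection*{Related Literature}

The model and the equally spaced candidate menu are due to KL. Their argument uses duality for linear persuasion and two lemmas adapted from Mensch and Ravid (2022). We need neither strong duality nor those lemmas.

Several ideas used below are borrowed. Obedience is verified with a convex price function, as in Dworczak and Martini (2019). Profit is counted one quality increment at a time, as in the demand profile of Wilson (1993). Bergemann, Heumann and Morris (2026) study a seller who informs the buyer herself. Our treatment of short pools is a finite-dimensional form of their extreme-point argument, which builds on Kleiner, Moldovanu and Strack (2021). The view of a finite menu as a quantizer appears in Bergemann, Yeh and Zhang (2021) and Jacquet et al.\ (2023).

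\subsection*{Organization of the Paper}

Section 2 recalls the model, and Section 3 reduces it to a choice of cutoffs. Section 4 contains the counterexample and the general result on variety. Section 5 solves the Uniform-Quadratic environment. Section 6 discusses other cost functions, and Section 7 summarizes. The Appendix contains the proofs.

\section{Model}

The buyer's value $\theta\in[0,1]$ has distribution $F$, with a positive density $f$ and an increasing hazard rate. Quality $q\in[0,\bar q]$ costs the seller $c(q)$, where $c$ is strictly increasing, strictly convex and continuously differentiable, and $c(0)=0$. The seller posts a finite menu of quality--transfer pairs that includes $(0,0)$.

A buyer with posterior mean $w$ picks the item $(q(w),t(w))$ that maximizes $wq-t$, breaking ties toward higher quality. The intermediary, whose bias is $b>0$, then receives
\[
u(w)=(w+b)q(w)-t(w).
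\]
After seeing the menu, he chooses the distribution $G$ of $w$ to maximize $\int u\,dG$ among mean-preserving contractions of $F$. These are the distributions on $[0,1]$ with
\[
I_G(x):=\int_0^x\bigl(F(z)-G(z)\bigr)\,dz\ge0\quad\text{for all }x,\qquad I_G(1)=0 .
\]
An \emph{outcome} is a menu together with a best response $G$. It is \emph{optimal} if no outcome has a higher expected profit.

Merging posteriors that lead to the same item changes no payoff. We therefore take $G$ to have atoms $w_1<\dots<w_N$, which buy qualities $0<q_1<\dots<q_N$ for transfers $t_1,\dots,t_N$, and possibly an atom $w_0$ that buys nothing. The menu may contain unsold items, but we do not list or count them. Put $q_0=t_0=0$ and
\[
\Delta_i=q_i-q_{i-1},\qquad v_i=\frac{t_i-t_{i-1}}{\Delta_i},\qquad s_i=\Pr(w\ge w_i).
\]
Thus the $i$th upgrade sells at unit price $v_i\le w_i$ with probability $s_i$, and profit is
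\begin{equation}\label{profit}
\Pi=\sum_{i=1}^N\int_{q_{i-1}}^{q_i}s_i\bigl(v_i-c'(q)\bigr)\,dq .
\end{equation}

\section{Preliminary Analysis}

\subsection{Reformulating the Monopolist's Problem}

Suppose that an upgrade is first bought by a pool of types that starts at $x$. The buyer will pay no more than the mean of the pool. The intermediary will recommend the upgrade to type $x$ only if its price is at most $x+b$. These two caps suggest the following definition.

\begin{definition}
A \emph{partition} $X$ is a list of cutoffs $0\le x_1<\dots<x_n<1$. Its \emph{cells} are $[x_i,x_{i+1}]$, where $x_{n+1}=1$; types below $x_1$ are excluded. Let
\[
S_i=1-F(x_i),\qquad P_i=\min\bigl\{\EE(\theta\mid x_i\le\theta\le x_{i+1}),\ x_i+b\bigr\},
\]
\begin{equation}\label{V}
V(X)=\int_0^{\bar q}\max\Bigl\{0,\ \max_i S_i\bigl(P_i-c'(q)\bigr)\Bigr\}\,dq .
\end{equation}
An interval $[x,y]$ is \emph{short} if $\EE(\theta\mid x\le\theta\le y)<x+b$.
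\end{definition}

A cell is \emph{active} if it attains the outer maximum in \eqref{V} on an interval of positive length. A partition is \emph{reduced} if all its cells are active. Deleting the cutoff of an inactive cell cannot lower any other $P_i$, so every partition can be reduced without lowering $V$.

Since $c'$ increases, the cells of a reduced partition attain the maximum in order, on consecutive intervals $(q_{i-1},q_i)$ with $q_0=0$. We say that $X$ \emph{generates} the menu with these qualities and with $v_i=P_i$, together with the distribution $G_X$ that pools each cell and pools the excluded types.

\subsection{An Upper Bound and Its Attainment}

\begin{proposition}\label{bound}
For every outcome that sells $N$ items, there is a partition $X$ with at most $N$ cutoffs such that either $\Pi<V(X)$, or $\Pi=V(X)$ and $X$ is reduced and generates the outcome.
\end{proposition}

\begin{proposition}\label{attain}
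If $X$ is reduced and has no short cell below the top one, then it generates an outcome, whose profit is $V(X)$.
\end{proposition}

Together these give a recipe. If $V$ has a maximizer, and no reduced maximizer has a short cell below the top, then the optimal outcomes are exactly those generated by the reduced maximizers.

\section{Low Bias}

A seller who controls information pools intervals of types and prices each upgrade at the mean of its pool (Bergemann, Heumann and Morris, 2026). KL define $\hat b$ as the largest distance, in that solution, between the mean and the lower end of a pool that buys. For $b<\hat b$, their Proposition 5 asserts that in an optimal outcome
\begin{equation}\tag{KL}
G\text{ pools }[0,v_1-b],\ [v_1-b,v_2-b],\ \dots,\ [v_N-b,1],\quad\text{and } w_i=v_i\text{ for all }i\ge1,
\end{equation}
with qualities given by the first-order conditions of Maskin and Riley (1984). Their Proposition 6 asserts that $N$ is the largest number for which those conditions give $q_1>0$, and that it rises as $b$ falls.

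\begin{example}
Let $F$ be uniform, $c(q)=q^2/2$ and $\bar q\ge1$, so that $\hat b=1/3$ (KL, Example 3). Take $b=1/5$.

Under (KL), each pool that buys has length $0.4$. The upgrade prices are $0.8$ and possibly $0.4$, and they are paid with probabilities $0.4$ and $0.8$. Revenue is thus $0.32\,q_N$ and expected cost is at least $0.2\,q_N^2$. Whatever the qualities, profit is at most $0.128$.

Now offer the items $(0.8,\,0.632)$ and $(1,\,0.831)$. Then
\[
u(w)=\begin{cases}0&\text{if } w<0.79,\\ 0.8\,(w-0.59)&\text{if } 0.79\le w<0.995,\\ w-0.631&\text{if } w\ge0.995.\end{cases}
\]
Let $G$ pool $[0,0.59]$, $[0.59,0.99]$ and $[0.99,1]$. The convex function
\[
p(w)=0.8\,(w-0.59)_++8\,(w-0.99)_+
\]
lies above $u$, is affine on each pool, and equals $u$ at the three means $0.295$, $0.79$ and $0.995$. Hence every feasible $G'$ satisfies
\begin{equation}\label{verify}
\int u\,dG'\le\int p\,dG'\le\int p\,dF=\int p\,dG=\int u\,dG .
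\end{equation}
So $G$ is a best response. Profit is $0.4\times0.312+0.01\times0.331=0.12811>0.128$.
\end{example}

An optimal outcome exists in this example by Proposition \ref{main} below, and it cannot satisfy (KL). The example also locates the error. KL's proof restricts attention to price functions whose slope at each posterior mean equals the quality bought there. This restriction loses profit: at the top of Example 1, the slope is $8.8$ and the quality is $1$.

The expansion of variety does hold for general priors and costs in the following form.

\begin{proposition}\label{variety}
Suppose that $c'(0)<1\le c'(\bar q)$. For every $n$ there is $b_n>0$ such that, if $b<b_n$, no outcome that sells at most $n$ items is optimal.
\end{proposition}

The hypothesis says that there are gains from trade and that the efficient quality never exceeds $\bar q$.

\section{The Uniform-Quadratic Environment}

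Let $F$ be uniform, $c(q)=q^2/2$, $\bar q\ge1$ and $0<b<1/3$. Write
\[
Y:=\frac{1+b}{2b}=2m+\tau,\qquad m\in\{1,2,\dots\},\quad \tau\in[0,2).
\]
The next result is the corrected form of KL's Propositions 5 and 6.

\begin{proposition}\label{main}
An optimal outcome exists. Every optimal outcome sells
\[
N=N_b=\left\lceil \frac14\left(\frac1b+1-\sqrt3\right)\right\rceil
\]
items, a number that weakly increases as $b$ decreases. The top item is sold to the pool $[1-\sigma b,1]$, the others are sold to consecutive pools of length $2b$ just below it, and lower types are excluded. Prices and qualities satisfy
\[
v_i=w_i,\qquad q_N=w_N,\qquad q_i=w_i-\frac{s_{i+1}}{2b}(w_{i+1}-w_i)\quad\text{for }i<N .
\]
There is a constant $\tau^*\in(1,7/4)$ such that:
\begin{itemize}
\item[(i)] if $\tau\le\sqrt3/2$ or $\tau>\tau^*$, then $\sigma=2$;
\item[(ii)] if $\sqrt3/2<\tau<\tau^*$, then $\sigma$ is the unique root in $(0,1)$ of
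\[
\sigma+\tfrac14(\sigma+2)\sqrt{3-2\sigma}=\tau ;
\]
\item[(iii)] if $\tau=\tau^*$, then exactly these two values of $\sigma$ are optimal.
\end{itemize}
\end{proposition}

Numerically, $\tau^*\approx1.29$. Case (i) is KL's menu. In case (ii), which occurs on infinitely many intervals of biases accumulating at zero, their menu is strictly suboptimal. As $b$ falls, each new item enters at the \emph{top} of the product line, with a very small pool. The second item, for instance, enters at $b=1/(3+\sqrt3)\approx0.211$ rather than at $b=1/5$.

The top is special for a simple reason. A short pool forces a discount on its upgrade, and every higher type enjoys that discount too. At the top there are no higher types.

\section{Discussion: Other Cost Functions}

One might hope that $N$ is monotone in $b$ in the general model, even though (KL) fails. It is not.

\begin{proposition}\label{nonmonotone}
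Let $F$ be uniform and $\bar q=1$. There are a cost function and biases $b'<b<\hat b$ such that optimal outcomes exist at both biases, all of them sell three items at $b$, and all of them sell two items at $b'$.
\end{proposition}

In the construction, the bound $\bar q$ binds, as the model permits, and most quality increments have a marginal cost near one of two close values. With the larger bias, one upgrade covers both groups of increments and leaves room for a minor upgrade on either side. With the smaller bias, each group gets its own upgrade, and these two crowd out the minor ones.

\section{Conclusion}

Two price caps bound the profit from every finite menu. In the Uniform-Quadratic environment the bound is attained, and the solution confirms that variety expands as the bias falls, with different thresholds and sometimes a different menu from KL's. For general priors and costs, we leave open the form of the optimum when the maximizers of $V$ have short cells below the top.

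\section*{Appendix}

Throughout, $L_i(w)=(w+b)q_i-t_i$. We have $u\ge L_0=0$ everywhere. Also $u\ge L_i$ on $[w_i,1]$, because there the buyer gets at least the surplus of item $i$ and buys at least its quality.

\subsection*{Proof of Proposition \ref{bound}}

The function $I_G\ge0$ is strictly convex between atoms, so it has finitely many zeros. They cut $[0,1]$ into \emph{blocks}. At an interior zero $x$, the one-sided derivatives give $G(x)\le F(x)\le G(x-)$, so $G(x)=F(x)$ and $x$ is not an atom. Likewise, $0$ and $1$ are not atoms. Hence $F$ and $G$ have the same mass and mean on each block.

Fix a block $[a,d]$ with atoms $w_j,\dots,w_k$. We will cut it into cells and assign each atom to a cell, leaving no cell empty. Writing $S(i)$ and $P(i)$ for the tail mass and price of the cell assigned to $w_i$, we will obtain
\begin{equation}\label{block}
\sum_i\Delta_is_iv_i\le\sum_i\Delta_is_iP(i)\qquad\text{and}\qquad s_i\le S(i),
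\end{equation}
where $i\ge1$ ranges over the block. If $k>j$, at least one of these inequalities will be strict.

\medskip\noindent\emph{Case 1: the block is not short.} Keep it as one cell, so that $P(i)=a+b$ and $S(i)=s_j$. If $k>j$, then $s_k<S(k)$.

Take $w\in(a,w_i)$. The intermediary can move mass $\varepsilon$ from $w_i$ to $w$ and raise the rest of that atom so as to preserve the mean. This is feasible for small $\varepsilon$, because $I_G$ is bounded away from zero near $[w,w_i]$. Since $u\ge L_i$ above $w_i$, he gains at least $\varepsilon\,(u(w)-L_i(w))$. Therefore $L_i(w)\ge u(w)\ge L_r(w)$, where $r=\max\{j-1,0\}$. Letting $w\downarrow a$ gives
\[
\sum_{l=r+1}^i\Delta_l\,(a+b-v_l)=L_i(a)-L_r(a)\ge0\qquad\text{for } r<i\le k .
\]
The $s_l$ are positive and decreasing, so summation by parts gives \eqref{block}.

\medskip\noindent\emph{Case 2: the block is short.} Then so is each of its subintervals. Indeed, conditional on $\theta\le d$, the hazard rate $\frac{f}{1-F}\cdot\frac{1-F}{F(d)-F}$ is increasing. So $\EE(\theta-x\mid x\le\theta\le d)$ decreases in $x$, and lowering the upper end only lowers the mean.

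Let $g_i$ be the mass of $w_i$, and define $x_i$ by $1-F(x_i)=s_i$, with $x_{k+1}=d$. Consider the polytope of vectors $(z_j,\dots,z_k)$ that satisfy $\sum_{l=j}^k g_lz_l=\int_a^d\theta\,dF$ and, for $j<i\le k$,
\[
z_{i-1}\le z_i,\qquad \sum_{l=i}^k g_lz_l\le\int_{x_i}^d\theta\,dF .
\]
The vector $(w_j,\dots,w_k)$ satisfies every inequality strictly, since
\[
\int_{x_i}^d(\theta-x_i)\,dF-\sum_{l=i}^k g_l(w_l-x_i)\ge I_G(x_i)>0 .
\]
If the second constraint binds at $i$, subtracting it from its neighbors gives $z_{i-1}<x_i<z_i$. A vertex needs $k-j$ binding inequalities, so at a vertex exactly one binds at each $i$. Cut the block at those $x_i$ where the second one binds, and assign $w_i$ to the cell that contains $[x_i,x_{i+1}]$. Then $s_i\le S(i)$, and $z_i$ is the mean of that cell. The cell is short, so $z_i=P(i)$.

Choose a vertex that maximizes $\sum_i\Delta_is_iz_i$. As $v_i\le w_i$, this gives \eqref{block}. The first inequality is strict unless the linear function is constant on the polytope. In that event, choose the vertex with all $z_i$ equal, for which $s_k<S(k)$ if $k>j$.

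\medskip
Let $X$ consist of the cells from all blocks, omitting a cell to which only $w_0$ is assigned. It has at most $N$ cutoffs. By \eqref{profit} and \eqref{block},
\[
\Pi\le\sum_{i=1}^N\int_{q_{i-1}}^{q_i}s_i\bigl(P(i)-c'\bigr)\,dq\le\sum_{i=1}^N\int_{q_{i-1}}^{q_i}S(i)\bigl(P(i)-c'\bigr)_+\,dq\le V(X).
\]
The middle inequality is strict if some $s_i<S(i)$, because $c'$ is strictly increasing. So $\Pi=V(X)$ forces each block to have one atom, that is, $G=G_X$. It then forces $v_i=P_i$, with the maximum in \eqref{V} attained by cell $i$ on $(q_{i-1},q_i)$ and by $0$ beyond $q_N$. Thus $X$ is reduced and generates the outcome. \qed

\subsection*{Proof of Proposition \ref{attain}}

We have $x_i<P_i\le w_i<x_{i+1}$, so under $G_X$ cell $i$ buys item $i$ and the excluded types buy nothing. By \eqref{profit}, profit is $V(X)$. Set
\[
\tilde L_n(w)=L_n(w)+\lambda(w-P_n),\qquad \lambda=\Delta_n\,\frac{x_n+b-P_n}{P_n-x_n}\ge0 .
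\]
The lines $L_0,\dots,L_{n-1},\tilde L_n$ have increasing slopes, and consecutive ones cross at $x_1,\dots,x_n$. Their maximum $p$ is therefore convex and equals the corresponding line on each pool. Item $n$ is bought only when $w\ge P_n$, so $p\ge u$. Either $\lambda=0$ or $w_n=P_n$, so $p=u$ at the mean of every pool. Now \eqref{verify} shows that $G_X$ is a best response. \qed

\subsection*{Proof of Proposition \ref{variety}}

Let $W(X)$ be \eqref{V} with $x_i$ in place of $P_i$. It does not depend on $b$, and $W\le V\le W+b\bar q$. By continuity on $[0,1]^n$, it has a maximum $W_n$ over partitions with at most $n$ cutoffs. Add to a maximizer a cutoff $x<1$ that exceeds $c'(0)$ and all existing cutoffs. Where $c'(q)$ is slightly below $x$, the integrand was zero and becomes positive. So the new partition $X'$ has $W(X')>W_n$.

For all small $b$, we have $W(X')>W_n+b\bar q$ and no cell of $X'$ is short. Reducing $X'$ creates no short cell, so by Proposition \ref{attain} the seller can earn at least $W(X')$. By Proposition \ref{bound}, selling at most $n$ items earns at most $W_n+b\bar q$. \qed

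\subsection*{Proof of Proposition \ref{main}}

\subsubsection*{Preliminaries}

Number the cells from the top and write the cutoffs as $1-ba_k$, where $0=a_0<a_1<\dots<a_n$. Put $e_0=0$ and
\[
\ell_k=a_k-a_{k-1},\qquad e_k=a_k(1-\ell_k/2)_+,\qquad h_k(y)=(y-a_k)^2+e_k,\qquad h=\min_{0\le k\le n}h_k .
\]
Cell $k$ is short exactly when $\ell_k<2$. With $q=1+b-2by$, its term in \eqref{V} is $b^2(y^2-h_k(y))$. The integrand of \eqref{V} vanishes for $q\ge1$, so $V=2b^3\int_0^Y(y^2-h)\,dy$. We must therefore minimize
\[
\Lambda=\int_0^Yh(y)\,dy .
\]

Ignore the restriction $a_n\le1/b$ for now. Points beyond $2Y$ and repeated points can be deleted without raising $h$, and $\Lambda$ is continuous. So for any integer $\bar n\ge Y+3$, there is a reduced minimizer among partitions with at most $\bar n$ cutoffs. We determine all such minimizers. The answer does not depend on $\bar n$, so they are the reduced minimizers among all partitions.

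Fix one of them. The parabolas $h_0,\dots,h_n$ attain $h$ on consecutive intervals. Let $y_k$ be the right end of the interval of $h_k$.

\subsubsection*{Step 1: One of the top two cells is not short}

A lone short cell of mass $S<2b<2/3$ gives $V=S(1-S/2)^2/2$, which strictly increases in $S$. So neither such a cell nor the empty partition is optimal.

Suppose that the top two cells are both short, with masses $\alpha$ (top) and $S-\alpha$. Their prices are $1-\alpha/2$ and $1-(S+\alpha)/2$. Let $z$ be the lowest quality at which the second cell attains the maximum in \eqref{V}, and let $A=1-z-\alpha/2$. Qualities above $z$ contribute
\[
\frac{\alpha A^2}{2}+\frac{S-\alpha}{2}\left(A-\frac{S^2}{2(S-\alpha)}\right)^2=\frac{SA^2-S^2A}{2}+\frac{S^4}{8(S-\alpha)}
\]
to $V$. With $S$ and $z$ fixed, this is strictly convex in $\alpha$, and the lower cells do not depend on $\alpha$. A small change of $\alpha$ in one direction thus raises $V$, a contradiction.

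\subsubsection*{Step 2: The remaining points are equally spaced}

Let $j=0$ if $\ell_1\ge2$, and $j=2$ otherwise. By Step 1, $e_j=0$, and every $k>j$ has $\ell_k\ge2$ or $a_{k-1}\ge2$. Let $h^*(y)=\min_{i=0,1,\dots}(y-a_j-2i)^2$. We claim that $\ell_k=2$ for all $k>j$ and that $h=h^*$ on $[a_j,Y]$. Points after $a_j$ do not affect $h$ to the left of $a_j$, and points before it do not affect $h$ to its right. In particular, we may assume $Y>a_j$.

For $0<r\le1$, let $J_k=\{y:h_k(y)\le r^2\}$. For $k>j$,
\begin{equation}\label{gap}
y\in J_k\quad\Longrightarrow\quad y\ge a_{k-1}+2-r,\ \text{ with strict inequality unless }\ell_k=2 .
\end{equation}
This is clear if $\ell_k\ge2$. If $\delta=2-\ell_k>0$, then $a_k\ge4-\delta$, so $e_k\ge2\delta-\delta^2/2\ge\delta$. If $J_k$ is nonempty, it follows that $\delta\le r$ and $r^2-e_k<(r-\delta)^2$, which gives \eqref{gap}.

Thus, within $[a_j,Y]$, the set $\{h\le r^2\}$ consists of an initial interval of length at most $r$ and some number $i$ of further intervals. Each of these has length at most $2r$ and follows a gap of length at least $2-2r$. The measure of the set is therefore at most
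\[
\min\{(2i+1)r,\ \ Y-a_j-i(2-2r)\}.
\]
Within $[a_j,Y]$, the measure of $\{h^*\le r^2\}$ is at least the first number if $Y-a_j\ge2i+r$, and at least the second otherwise. Integrating over the levels $r^2$ gives
\[
\int_{a_j}^Y\min\{h,1\}\,dy\ge\int_{a_j}^Yh^*\,dy .
\]
Replacing the points after $a_j$ by $a_j+2,a_j+4,\dots$ achieves $h^*$ with at most $\bar n$ cutoffs. Minimality therefore forces $h\le1$ on $[a_j,Y]$. With $r=1$ we then have $y_{k-1}\in J_{k-1}\cap J_k$ for $k>j$, so \eqref{gap} gives $\ell_k=2$. Hence $h\ge h^*$ on $[a_j,Y]$, and minimality gives equality.

If $j=2$, we also have $\ell_2=2$. Otherwise $\ell_2>2$, and $y_1\le(a_1+a_2)/2$ gives $h(y_1)>1$. From $y_1$ on, $h$ decreases until $a_2$ and is at most $1$ afterward, so $h(Y)<h(y_1)$. Shifting $a_2,\dots,a_n$ left by $\varepsilon$ then changes $\Lambda$ by at most $\varepsilon\,(h(Y)-h(y_1))+o(\varepsilon)<0$, a contradiction.

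\subsubsection*{Step 3: The top cell}

Only $\sigma=\ell_1\le2$ remains to be found. If $\sigma=2$, then
\[
\Lambda=\frac{2m}3+D(\tau),\qquad D(\tau)=\int_0^\tau\min\{y,2-y\}^2\,dy,
\]
and there are $m$ active cells if $\tau\le1$ and $m+1$ if $\tau>1$.

If $\sigma<2$, then $n\ge2$ and $e_1=\sigma-\sigma^2/2$. Equating parabolas gives $y_0=(\sigma+2)/4$ and $y_1-y_0=(\sigma+2)^2/8$. Write $\int_0^{a_2}h\,dy=\frac23+K(\sigma)$. Then $K(0)=0$ and
\[
K'(\sigma)=y_0^2+(1-\sigma)(y_1-y_0)=\frac{(\sigma+2)^2(3-2\sigma)}{16}.
\]
With $\eta=Y-a_n=Y-\sigma-2(n-1)$, we get
\[
\Lambda=\frac{2(n-1)}3+K(\sigma)+\frac{\eta^3}3 .
\]
Define $\rho$ by $\eta=(\sigma+2)\rho/4$. The first-order condition $K'(\sigma)=\eta^2$ reads $\sigma=(3-\rho^2)/2$. So $|\rho|<\sqrt3$ and
\[
Y-2(n-1)=\sigma+\eta=T(\rho):=\frac{12+7\rho-4\rho^2-\rho^3}{8}.
\]
The second-order condition is $K''(\sigma)+2\eta=-(\sigma+2)T'(\rho)/2\ge0$, which means $\rho\ge\rho_0:=(\sqrt{37}-4)/3$. On $[\rho_0,\sqrt3]$, the function $T$ strictly decreases from $T(\rho_0)<2$ to $\sqrt3/2$. Hence $n=m+1$ and $\tau=T(\rho)$. There is thus exactly one candidate with $\sigma<2$ if $\sqrt3/2<\tau\le T(\rho_0)$, and none otherwise. All its cells are active, because $\eta>0$.

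The loss of this candidate, less the loss with $\sigma=2$, is $\Psi(\tau)=K(\sigma)+\eta^3/3-D(\tau)$. It tends to $0$ as $\tau\downarrow\sqrt3/2$. By the first-order condition,
\[
\Psi'(\tau)=\eta^2-\min\{\tau,2-\tau\}^2 .
\]
As $0<\eta<\tau$, this is negative for $\tau\le1$, and it always has the sign of
\[
\eta+\tau-2=\tfrac14\bigl(7\rho-2\rho^2-\rho^3-2\bigr).
\]
This cubic is concave on $[\rho_0,\sqrt3]$, positive at $\rho_0$ and negative at $\sqrt3$. So $\Psi$ first falls and then rises. At $\rho=1$ we have $\sigma=1$ and $\tau=7/4$, and $\Psi>0$ because $K(1)=71/96>2/3>D(\tau)$. Therefore $\Psi$ changes sign exactly once, at some $\tau^*\in(1,7/4)$. This proves (i)--(iii).

The number of cells is thus $m$ if $\tau\le\sqrt3/2$ and $m+1$ otherwise. It equals $\lceil(Y-\sqrt3/2)/2\rceil=N_b$. In all cases $a_n<Y+1<2Y-1=1/b$, so the ignored restriction holds. Only the top cell can be short, so Propositions \ref{bound} and \ref{attain} show that these partitions generate exactly the optimal outcomes. No cell is longer than $2b$, so $v_i=w_i$. The qualities are the points where consecutive terms of \eqref{V} cross, which gives the stated formulas. \qed

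\subsection*{Proof of Proposition \ref{nonmonotone}}

For small $\gamma>0$, let $\nu_\gamma$ be a distribution on $[-5.5,5.5]$ with a continuous positive density. Choose these so that $\nu_\gamma$ converges weakly to equal masses at $\pm2$ as $\gamma\to0$. Define $c'(q)=\frac12-2\gamma\xi$, where $\nu_\gamma([\xi,5.5])=q$. Let $b=\beta\gamma$ with $\beta\in\{3,5\}$.

Number the cells from the top and write their tail masses as $S_k=\frac14+\frac b2+\gamma a_k$, with $S_0=0$. Put $\ell_k=a_k-a_{k-1}$, and define the \emph{penalty} $e_k=S_k(\beta-\ell_k/2)_+/\gamma$, with $e_0=0$. Completing the square gives
\[
V=\int\Bigl(\tfrac14+\tfrac b2+\gamma\xi\Bigr)^2d\nu_\gamma-\gamma^2\int h\,d\nu_\gamma,\qquad h(\xi)=\min_k\bigl\{(\xi-a_k)^2+e_k\bigr\}.
\]
In particular, $V\le\frac1{16}+o(1)$. A seller who controls information earns at least $\frac18-o(1)$ by selling $q=1$ to the pool $[\frac12,1]$. If $b\ge\hat b$, every $P_i$ in her optimal partition would be a cell mean, and $V$ would be at least her profit. So $b<\hat b$ for small $\gamma$.

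We now minimize the loss $\int h\,d\nu_\gamma$. The single point $a_1=0$ has loss $4+o(1)$, so consider reduced partitions with loss at most $5$. For these, $h\le5$ somewhere, so $h$ is bounded on $[-5.5,5.5]$ uniformly in $\gamma$. Hence $a_k$ and $e_k$ are bounded for $k\ge1$, and $\ell_k\ge2\beta-O(\gamma)$. The number of points is then bounded, so a minimizer exists. Take any reduced minimizer.

In any limit as $\gamma\to0$, the points are at least $2\beta$ apart. If one point attains $h$ at both $\pm2$, the limiting loss is at least $4$, with equality only for the point $0$ with no penalty. If two different points do so, it is at least $(\beta-2)^2$, with equality only for $\pm\beta$ with no penalties. Both configurations are available. For small $\gamma$ we conclude as follows.

\begin{itemize}
\item If $\beta=3$, there are points at $\pm3+o(1)$ with penalties $o(1)$, so $h\le9+o(1)$. Any other point has $|a_k|\ge9-o(1)$, so its parabola is at least $3.5^2-o(1)$ and it is inactive. There are exactly two cells.
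\item If $\beta=5$, there is a point at $o(1)$ with penalty $o(1)$, so $h\le5.5^2+o(1)$. Any other active point has $10-o(1)\le|a_k|\le11+o(1)$, so there is at most one on each side. If a side had none, adding a point there at distance $10$ from the central one would create no penalty and would lower $h$ near that end of $[-5.5,5.5]$. There are exactly three cells.
\end{itemize}

Finally, no cell is short. The top one has $\ell_1$ of order $1/\gamma$. If the last one were short, raising its point would reduce its penalty at a rate of order $1/\gamma$, and so lower its parabola throughout $[-5.5,5.5]$. If the middle one of three were short, raise the last two points together. The middle penalty would fall at a rate of order $1/\gamma$ on a set of measure $1-o(1)$, while all other terms would change at a bounded rate. Either move contradicts minimality. Propositions \ref{bound} and \ref{attain} now give the result for the biases $5\gamma$ and $3\gamma$. \qed

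\end{document}
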